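\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title{A short proof of the structure theorem for sets of small popular doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mazur's theorem that a set $S\subset\mathbb{Z}$ with $\sum_x\min(1_S*1_S(x),t)\le(2+\delta)t|S|$ is almost covered by a short arithmetic progression. A greedy deletion replaces the hypothesis on popular sums with a bound on unions of four translates, after which a classical pigeonhole argument applies. The proof also extends the range $\delta+\frac{5t}{|S|}\le\frac14$ to $\delta+\frac{5t}{|S|}\le\frac12$ and lowers the number of uncovered points from $\frac{5t}{2}$ to $2t-2$.
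\end{abstract}

\subjclass[2010]{11P70}

\keywords{small popular doubling, structure theorem, translates, progression}

\maketitle

\section{Introduction}

A theorem of Freiman \cite{freiman-59} says that if a finite set $S\subset\mathbb{Z}$ has $|S+S|\le 3|S|-4$, then some arithmetic progression with at most $|S+S|-|S|+1$ terms covers it. One distant point is enough to spoil this hypothesis, so it is useful to have a version in which sums with few representations carry little weight. The number of ordered representations of $x$ is the convolution
\begin{equation*}
 1_S*1_S(x)=\#\{(a,b)\in S\times S: a+b=x\},
\end{equation*}
and the quantity that takes over the role of $|S+S|$ is $\frac1t\sum_x\min(1_S*1_S(x),t)$. By Pollard's theorem \cite{pollard-74} it is at least $2|S|-t$ for every integer $1\le t\le|S|$. Mazur \cite[Theorem 1.1]{mazur-15} proved that when it is not much larger than this, a short progression covers all but $O(t)$ points of $S$.

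His proof has two stages. First, a second moment estimate finds a modulus for which the reduction of most of $S$ has popular doubling less than $\frac32$. Then he proves a structure theorem for such sets in abelian groups, by constructing in turn a subgroup, a coset holding many of the sums, and a coset holding nearly all of the set. A different approach, through restricted sumsets and Kneser's theorem, is due to Shao and Xu \cite[Corollary 5.1]{shao-19}. It allows two different sets and any $\delta<\frac{\sqrt5-1}{2}$, but it needs a smaller $t$ and has error terms of order $\sqrt{t|S|}$, so it does not recover Mazur's statement.

Our aim is to show that popular sums can be disposed of at the very beginning. In Section 2 we delete fewer than $2t$ points so that the remaining set $A$ has $|A+X|$ small whenever $X\subset A$ has at most four elements. In Section 3 we show that such a set lies entirely in a short progression. The second moment estimate and the structure theorem for popular sums in groups are then unnecessary. We do not use the theorems of Freiman, Kneser or Pollard either; all references are for attribution only.

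The precise result is as follows. The length of a progression means its number of terms.

\begin{thm}\label{pop}
 Let $N$ and $t$ be positive integers and let $\delta>0$ satisfy $\delta+\frac{5t}{N}\le\frac12$. If $S$ is a set of $N$ integers with
 \begin{equation*}
  \sum_{x\in\mathbb{Z}}\min(1_S*1_S(x),t)\le(2+\delta)Nt,
 \end{equation*}
 then all but at most $2t-2$ points of $S$ lie in an arithmetic progression of length at most $(1+2\delta)N+6t$.
\end{thm}

This contains \cite[Theorem 1.1]{mazur-15}, which has $\frac14$ in place of $\frac12$ and $\frac{5t}{2}$ in place of $2t-2$. Mazur suggested in \cite[Section 2]{mazur-15} that the range of $\delta$ should reach $\frac12$. We do not revisit his application of the theorem to sumsets of random sets.

\section{Peeling argument}

Both earlier arguments begin by discarding some points: those near the ends of the set in \cite{mazur-15}, and those involved in many unpopular sums in \cite{shao-19}. We discard up to four points at a time, whenever the corresponding translates have a large union. Each deletion destroys representations of many different sums, and the hypothesis limits how often that can happen.

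\begin{prp}\label{peel}
 Let $S\subset\mathbb{Z}$ be finite, let $t$ be a positive integer and let $K$ be a real number such that
 \begin{equation*}
  \sum_{x\in\mathbb{Z}}\min(1_S*1_S(x),t)\le Kt.
 \end{equation*}
 Then some subset $A\subset S$ has both of these properties:
 \begin{itemize}
  \item $|S\setminus A|\le 2t-2$,
  \item $|A+X|\le K+2$ for every $X\subset A$ with $|X|\le4$.
 \end{itemize}
\end{prp}

\begin{proof}
 Suppose not. Put $k=\lceil t/2\rceil$, so that $t\le 2k$ and $4(k-1)\le 2t-2$. Starting from $A_0=S$, for $i=0,\ldots,k-1$ choose $X_i\subset A_i$ with $|X_i|\le4$ and $|A_i+X_i|>K+2$, and put $A_{i+1}=A_i\setminus X_i$. The choice is possible because $|S\setminus A_i|\le4i\le 2t-2$. Let
 \begin{equation*}
  g_i(x)=\min\bigl(1_{A_i}*1_{A_i}(x)-1_{A_{i+1}}*1_{A_{i+1}}(x),\,2\bigr)\ge0
 \end{equation*}
 be the number of representations of $x$ lost at step $i$, capped at $2$.

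 A sum $a+b$ with $a\in A_i$ and $b\in X_i$ loses both $(a,b)$ and $(b,a)$. Thus $g_i=2$ on $A_i+X_i$, except possibly at the at most four points $2b$ with $b\in X_i$, where $g_i\ge1$. Hence
 \begin{equation*}
  \sum_{x\in\mathbb{Z}}g_i(x)\ge2|A_i+X_i|-4>2K.
 \end{equation*}
 On the other hand, no representation is lost twice, so for every $x$ we have
 \begin{equation*}
  \sum_{i=0}^{k-1}g_i(x)\le\min(1_S*1_S(x),2k)\le\frac{2k}{t}\min(1_S*1_S(x),t).
 \end{equation*}
 Summing over $x$ gives $2kK<\frac{2k}{t}\cdot Kt$, a contradiction.
\end{proof}

\section{Wrapping four translates}

The fact that four translates suffice to detect a progression is due to Bollob\'as, Leader and Tiba \cite[Theorem 2]{blt-22}, who also take two of the four shifts to be endpoints. Their theorem concerns two sets, with unions of size at most $(2+\varepsilon)|A|$ for a sufficiently small $\varepsilon$. We need an explicit range, but only for one set, and in that case there is a quick direct proof. It combines reduction modulo the diameter, as used by Lev and Smeliansky \cite{lev-95} and in \cite{mazur-15,shao-19,blt-22}, with the standard argument for Freiman's theorem on doubling less than $\frac32$ (see \cite{freiman-12}).

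\begin{prp}\label{wrap}
 Let $A$ be a set of $M+1$ integers and let $u$ be a real number with $0\le u<\frac M2$. Suppose that $|A+X|\le 2M+1+u$ for every $X\subset A$ with $|X|\le4$. Then $A$ lies in an arithmetic progression of length at most $M+1+2u$.
\end{prp}

\begin{proof}
 Translate $A$ so that $\min A=0$, and let $n=\max A>0$. The image $T$ of $A$ in $\mathbb{Z}/n\mathbb{Z}$ has exactly $M$ elements. Put $H=T-T$.

 For any $b,c\in A$, the set $Y=A+\{0,n,b,c\}$ contains both $A$ and $A+n$. In particular, the largest element of $Y$ in a residue class modulo $n$ never belongs to $A$, so $Y$ meets at most $|Y|-|A|\le M+u$ classes. Therefore $|(T+b)\cup(T+c)|\le M+u$, that is, $|(T+b)\cap(T+c)|\ge M-u$. Since $b$ and $c$ were arbitrary,
 \begin{equation}\label{overlap}
  |T\cap(T+h)|\ge M-u>\frac M2\qquad\text{for all }h\in H.
 \end{equation}

 If $h,h'\in H$, then $T+h$ and $T+h'$ each contain more than half of $T$. They must intersect, which means that $h-h'\in H$. So $H$ is a subgroup of $\mathbb{Z}/n\mathbb{Z}$, and consists of the multiples of $d=n/|H|$. As $0\in T$, we have $T\subset H$, and hence $A$ lies in the progression $\{0,d,2d,\ldots,n\}$ of length $|H|+1$. Finally, $\sum_{h\in H}|T\cap(T+h)|=M^2$, so \eqref{overlap} gives
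 \begin{equation}\label{size}
  |H|\le\frac{M^2}{M-u}=M+u+\frac{u^2}{M-u}\le M+2u,
 \end{equation}
 where the last step uses $0\le u<M-u$.
\end{proof}

\section{Deducing the theorem}

It remains to match the parameters of the two propositions.

\begin{proof}[Proof of Theorem \ref{pop}]
 Let $A$ be the set given by Proposition \ref{peel} with $K=(2+\delta)N$, and write $j=|S\setminus A|\le2t-2$. Put
 \begin{equation*}
  M=N-j-1,\qquad u=\delta N+2j+3,
 \end{equation*}
 so that $|A|=M+1$ and $K+2=2M+1+u$. The assumption on $\delta$ and $t$ says that $(1-2\delta)N\ge10t$, whence
 \begin{equation*}
  M-2u=(1-2\delta)N-5j-7\ge10t-5(2t-2)-7>0.
 \end{equation*}
 By Proposition \ref{wrap}, the set $A$ lies in an arithmetic progression of length at most
 \begin{equation*}
  M+1+2u=(1+2\delta)N+3j+6\le(1+2\delta)N+6t.\qedhere
 \end{equation*}
\end{proof}

We remark that the factor $2$ in front of $\delta$ comes only from the last inequality in \eqref{size}. If we omit that step and use $u\le\delta N+4t$ and $M-u>\frac M2\ge\frac{2N}{5}$, we find that the same progression has length at most $(1+\delta)N+2t+1+\frac52\left(\delta+\frac{4t}{N}\right)^2N$.

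\begin{thebibliography}{9}

\bibitem{blt-22}
B.~Bollob\'as, I.~Leader and M.~Tiba, \emph{A strengthening of Freiman's $3k-4$ theorem}, arXiv:2204.09816.

\bibitem{freiman-59}
G.~A.~Freiman, \emph{The addition of finite sets I} (in Russian), Izv. Vys\v{s}. U\v{c}ebn. Zaved. Matematika \textbf{6} (1959), 202--213.

\bibitem{freiman-12}
G.~A.~Freiman, \emph{On finite subsets of nonabelian groups with small doubling}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2997--3002.

\bibitem{lev-95}
V.~F.~Lev and P.~Y.~Smeliansky, \emph{On addition of two distinct sets of integers}, Acta Arith. \textbf{70} (1995), 85--91.

\bibitem{mazur-15}
P.~Mazur, \emph{A structure theorem for sets of small popular doubling}, Acta Arith. \textbf{171} (2015), 221--239; arXiv:1506.00445.

\bibitem{pollard-74}
J.~M.~Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. (2) \textbf{8} (1974), 460--462.

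\bibitem{shao-19}
X.~Shao and M.~W.~Xu, \emph{A robust version of Freiman's $3k-4$ Theorem and applications}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 567--581; arXiv:1711.11060.

\end{thebibliography}

\end{document}
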